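\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title{\textbf{Sharp conditions for the higher differentiability of solutions to obstacle problems with Sobolev coefficients}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider obstacle problems with $p$-growth, $1<p<\infty$, whose coefficients have derivatives controlled by a function $\kappa$. We ask when the property $V_p(D\psi)\in W^{1,2}_{\loc}$ of the obstacle is inherited by the solution. The known results require either $\kappa\in L^n$, or $\kappa\in L^{p+2}$ and a bounded obstacle. We prove that it suffices that $(\kappa^*)^{p+2}(1+\psi_+^*)^p$ be integrable, where the star denotes the decreasing rearrangement, and we construct matching counterexamples. In particular, the conditions $\kappa\in L^q$ and $\psi_+\in L^m$ guarantee the higher differentiability if and only if $\frac pm+\frac{p+2}q\le1$, or $q\ge n$ and $q>2$. For $n>p+2$ we characterize all the admissible bounds on $\kappa^*$ and $\psi_+^*$. We also show that the exponent $\min\{n,p+2\}$ cannot be lowered even in the absence of an obstacle.
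\end{abstract}

\section{Introduction}

This paper concerns the second order regularity of the solutions to
\begin{equation}\label{min}
\min\left\{\int_\Omega f(x,Dv)\,dx:\ v\in\mathcal K_\psi(\Omega)\right\},\qquad
\mathcal K_\psi(\Omega)=\{v\in W^{1,p}_{\loc}(\Omega): v\ge\psi\text{ a.e.}\}.
\end{equation}
Here $\Omega\subset\R^n$ is open and bounded, $n\ge2$, $1<p<\infty$ and $\psi\in W^{1,p}_{\loc}(\Omega)$. We work with the associated variational inequality: a \emph{solution} is a function $u\in\mathcal K_\psi(\Omega)$ such that
\begin{equation}\label{VI}
\int_\Omega\langle A(x,Du),D(\varphi-u)\rangle\,dx\ge0
\end{equation}
whenever $\varphi\in\mathcal K_\psi(\Omega)$ and $\varphi-u$ has compact support. Problem \eqref{min} corresponds to $A=D_\xi f$, but $A$ may be any Carath\'eodory field satisfying
\begin{align}
\langle A(x,\xi)-A(x,\xi'),\xi-\xi'\rangle&\ge\nu|\xi-\xi'|^2(\mu^2+|\xi|^2+|\xi'|^2)^{\frac{p-2}2},\tag{A1}\\
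|A(x,\xi)-A(x,\xi')|&\le L|\xi-\xi'|(\mu^2+|\xi|^2+|\xi'|^2)^{\frac{p-2}2},\tag{A2}\\
|A(x,\xi)|&\le\ell(\mu^2+|\xi|^2)^{\frac{p-1}2},\tag{A3}\\
|A(x,\xi)-A(y,\xi)|&\le(\kappa(x)+\kappa(y))|x-y|(\mu^2+|\xi|^2)^{\frac{p-1}2}\tag{A4}
\end{align}
for a.e.\ $x,y\in\Omega$ and all $\xi,\xi'\in\R^n$, with constants $\nu,L,\ell>0$, $\mu\ge0$ and a measurable $\kappa\ge0$. When $\kappa\in L^q$ with $q>1$, (A4) is the pointwise form of a $W^{1,q}$ dependence on $x$, see \cite{H}. With $V_p(\xi)=(\mu^2+|\xi|^2)^{\frac{p-2}4}\xi$, the question is whether
\begin{equation}\label{imp}
V_p(D\psi)\in W^{1,2}_{\loc}(\Omega)\quad\Longrightarrow\quad V_p(Du)\in W^{1,2}_{\loc}(\Omega).
\end{equation}
The hypothesis in \eqref{imp} is the natural one, since $u=\psi$ solves \eqref{VI} whenever $\psi$ is a supersolution.

\medskip

Two kinds of answers are available. The first requires $\kappa\in L^n$. It is due to Eleuteri and Passarelli di Napoli \cite{EP} for $p\ge2$, with $D\psi\in W^{1,p}$, and to Gentile \cite{G} for $p<2$. The second goes back to the work of Giova and Passarelli di Napoli \cite{GP} on bounded minimizers, and requires $\kappa\in L^{p+2}$ and $\psi\in L^\infty$. It is due to Caselli, Gentile and Giova \cite{CGG} for $p\ge2$, with $D\psi\in W^{1,\frac{p+2}2}$, and to Gentile and Giova \cite{GG} for $p<2$, in the form \eqref{imp}. Its extensions to non-standard growth \cite{GGT,Gr} keep the boundedness of the obstacle, which yields that of the solution \cite{CEP}. To our knowledge, no result covers unbounded obstacles with $\kappa\in L^q$, $q<n$, and the optimality of $p+2$ has not been settled.

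Our main theorem replaces boundedness by a joint condition on $\kappa$ and $\psi_+=\max\{\psi,0\}$. We write $g^*$ for the decreasing rearrangement of $g$.

\begin{thm}\label{T1}
Let $1<p<\infty$, let $A$ satisfy (A1)--(A4), and let $u$ solve \eqref{VI}. Suppose that $B_{5R}\Subset\Omega$, that $V_p(D\psi)\in W^{1,2}(B_{5R})$ and that, with rearrangements taken on $B_{5R}$,
\begin{equation}\label{cond}
\int_0^{|B_{5R}|}\kappa^*(t)^{p+2}\big(1+\psi_+^*(t)\big)^p\,dt<\infty .
\end{equation}
Then $V_p(Du)\in W^{1,2}(B_R)$ and
\begin{align}\label{est}
\int_{B_R}|DV_p(Du)|^2dx\le{}& c\int_{B_{5R}}|DV_p(D\psi)|^2dx+\frac c{R^2}\int_{B_{2R}}(\mu^2+|Du|^2)^{\frac p2}dx\notag\\
&+c\int_0^{|B_{5R}|}\kappa^*(t)^{p+2}\big(M+\psi_+^*(t)\big)^p\,dt,
\end{align}
where $M=\mu R+(\fint_{B_{3R}}|u|^pdx)^{1/p}$ and $c=c(n,p,\nu,L,\ell)$.
\end{thm}

Theorem \ref{T1} contains the results of \cite{CGG,GG}. Indeed, if $p\ge2$ and $\psi\in L^\infty\cap W^{2,\frac{p+2}2}$, then $D\psi\in L^{p+2}$ by the Gagliardo--Nirenberg inequality, and $V_p(D\psi)\in W^{1,2}$ by H\"older's inequality. For $p>2$ it is stronger already for bounded obstacles: take $\mu=0$ and $\psi=|x_1|^{1+s}$ with $\frac1p<s\le\frac p{p+2}$.

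The next three theorems show that the result is optimal. All the counterexamples are variational and have $\mu=0$. Their integrand is $\frac1p\langle a(x)\xi,\xi\rangle^{p/2}$, with $a$ symmetric, bounded and uniformly positive definite, so that
\begin{equation}\label{model}
A(x,\xi)=A_a(x,\xi):=\langle a(x)\xi,\xi\rangle^{\frac{p-2}2}a(x)\xi .
\end{equation}

\begin{thm}\label{T2}
Let $n\ge2$, $1<p<\infty$ and $1\le q,m\le\infty$. Implication \eqref{imp} holds for all problems satisfying (A1)--(A4) with $\kappa\in L^q_{\loc}$ and $\psi_+\in L^m_{\loc}$ if and only if
\[
\text{\rm(i)}\quad\frac pm+\frac{p+2}q\le1\qquad\text{or}\qquad\text{\rm(ii)}\quad q\ge n\ \text{ and }\ q>2 .
\]
In all other cases it fails for a field \eqref{model} with $a$ continuous and as close to the identity as we wish.
\end{thm}

When $n>p+2$, the line $\frac pm+\frac{p+2}q=1$ joins the two known results. One end is $(q,m)=(p+2,\infty)$. The other is $(n,\frac{np}{n-p-2})$, where $\psi\in L^m$ follows from Sobolev's embedding. In these dimensions we can go beyond the Lebesgue scale.

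\begin{thm}\label{T3}
Let $n>p+2$ and let $K,\Psi:(0,\infty)\to[1,\infty)$ be non-increasing. Implication \eqref{imp} holds for all problems satisfying (A1)--(A4) with $\kappa^*\le K$ and $\psi_+^*\le\Psi$ if and only if
\begin{equation}\label{ri}
\int_0^1\big(K(t)-Ct^{-1/n}\big)_+^{p+2}\,\Psi(t)^p\,dt<\infty\qquad\text{for some }C>0 .
\end{equation}
If \eqref{ri} fails, there is a counterexample of the kind described in Theorem \ref{T2}. When $p\ge2$, its obstacle also belongs to $W^{2,\frac{p+2}2}$.
\end{thm}

Thus, for $n>p+2$, \eqref{imp} holds for every $\kappa$ in weak $L^n$, however large its norm, with no further condition on $\psi$. On the other hand, in the theorem of \cite{CGG} one can neither lower $p+2$ nor replace $L^\infty$ by an $L^m$ with $m<\infty$. If large ellipticity ratios are allowed, the threshold for $q$ appears even without a constraint.

\begin{thm}\label{T4}
Let $n\ge2$, $1<p<\infty$ and $1\le q<\min\{n,p+2\}$. There is a field \eqref{model} on a ball, satisfying (A1)--(A4) with $\kappa\in L^q$, such that $\dv A_a(x,Du)=0$ has a bounded weak solution $u\in W^{1,p}$ with $V_p(Du)\notin W^{1,2}_{\loc}$.
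\end{thm}

As in \cite{CGG}, the proof of Theorem \ref{T1} consists of an a priori estimate and an approximation, and the difficult term is $\int\kappa^2|Du|^p$. The relation (i) is the one suggested by the interpolation inequality of \cite{CKP}, see also \cite{GP}, for a \emph{solution} in $L^m$. We have no such information on $u$, and argue on level sets instead. We split $\{\kappa>\lambda\}$ according to whether $u$ is below or above a level that depends on $\lambda$. Below that level we use a bound for $\int|Du|^{p+2}(u+C)^{-2}$, which needs only a lower bound on $u$. Above it, a De Giorgi iteration controls the energy of $u$ by that of $\psi$ on a set of measure at most $|\{\kappa>\lambda\}|$.

\section{Notations and preliminary results}

In Sections 2 and 3, $c$ stands for a constant that depends only on $n,p,\nu,L,\ell$ and may change from one occurrence to the next. Balls $B_r$ are concentric, cut-off functions take values in $[0,1]$, and $\chi_E$ is the characteristic function of $E$. We fix a standard mollifier $\phi$ supported in the unit ball and put $g_\e=g*\phi_\e$. We abbreviate
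\[
w(\xi)=(\mu^2+|\xi|^2)^{1/2},\qquad w_v=w(Dv),\qquad H_v=w_v^{p-2}|D^2v|^2,
\]
with $H_v=0$ where $w_v=0$. The map $V_p$ is a bijection of $\R^n$, and (see \cite{Giusti})
\begin{equation}\label{V}
|V_p(\xi')-V_p(\xi)|^2\simeq\big(w(\xi)+|\xi'-\xi|\big)^{p-2}|\xi'-\xi|^2 .
\end{equation}
In particular $|DV_p(Dv)|^2\simeq H_v$ where $w_v>0$, if $v$ is twice differentiable.

We need two interpolation inequalities. The first is of a known type, which originates with Maz'ya; see \cite{KP}.

\begin{lemma}\label{L1}
Let $v\in W^{1,\infty}\cap W^{2,2}(B_2)$ with $v\ge\mu>0$, and let $\eta\in C_0^\infty(B_2)$. Then
\[
\int\eta^2\frac{w_v^{p+2}}{v^2}\,dx\le c\int\eta^2H_v\,dx+c\int(\eta^2+|D\eta|^2)w_v^p\,dx .
\]
\end{lemma}

\begin{proof}
Since $v^{-2}Dv=-D(1/v)$, an integration by parts gives
\[
\int\eta^2w_v^p\frac{|Dv|^2}{v^2}=\int\frac{\dv(\eta^2w_v^pDv)}v\le c\int\frac{|\eta|w_v^{\frac{p+2}2}}{v}\Big(|\eta|H_v^{\frac12}+|D\eta|w_v^{\frac p2}\Big).
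\]
Add $\int\eta^2w_v^p\mu^2v^{-2}\le\int\eta^2w_v^p$ and use Young's inequality.
\end{proof}

\begin{lemma}\label{L2}
Let $\mu>0$, $g\in C^\infty(\overline{B_4})$ and $\lambda\ge1$. Then
\[
\int_{B_3\cap\{g>0\}}w_g^p\,dx\le c\int_{B_4\cap\{g>0\}}\Big[\mu^p+\lambda^pg^p+\Big(\frac{gH_g}\lambda\Big)^{\frac p{p+1}}\Big]dx .
\]
\end{lemma}

\begin{proof}
All integrals are over $\{g>0\}$. On this set, distinguishing whether or not $|Dg|\le\max\{\mu,\lambda g\}$, we have
\begin{equation}\label{pt}
w_g^p\le c(\mu^p+\lambda^pg^p)+2(\lambda g)^{-\frac12}w_g^{p-\frac32}|Dg|^2 .
\end{equation}
Let $\eta\in C_0^\infty(B_4)$ be a cut-off function equal to $1$ on $B_3$. Integrate the field $\eta^{2p}w_g^{p-3/2}Dg$ by parts against the gradient of $(g_++\tau)^{1/2}-\tau^{1/2}$, and let $\tau\downarrow0$. This gives
\begin{align*}
\int\eta^{2p}(\lambda g)^{-\frac12}w_g^{p-\frac32}|Dg|^2
&\le c\int\Big(\frac g\lambda\Big)^{\frac12}\Big(\eta^{2p}w_g^{\frac{p-1}2}H_g^{\frac12}+\eta^{2p-1}w_g^{p-\frac12}\Big)\\
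&\le\frac14\int\eta^{2p}w_g^p+c\int\Big[\Big(\frac{gH_g}\lambda\Big)^{\frac p{p+1}}+\Big(\frac g\lambda\Big)^p\Big],
\end{align*}
by Young's inequality with exponents $(\frac{2p}{p-1},\frac{2p}{p+1})$ and $(\frac{2p}{2p-1},2p)$. Now multiply \eqref{pt} by $\eta^{2p}$, integrate and reabsorb.
\end{proof}

The condition $V_p(D\psi)\in W^{1,2}$ is nonlinear, but it survives mollification.

\begin{lemma}\label{L3}
If $\psi\in W^{1,p}(B_5)$, $V_p(D\psi)\in W^{1,2}(B_5)$ and $0<\e<\frac13$, then
\[
\int_{B_4}H_{\psi_\e}\,dx\le c\int_{B_5}|DV_p(D\psi)|^2dx.
\]
\end{lemma}

\begin{proof}
Let $B$ be a ball of radius $\e$ centered in $B_4$. Choose $\xi$ so that $V_p(\xi)$ is the mean of $V_p(D\psi)$ on $3B$, and set
\[
E=\fint_{3B}|V_p(D\psi)-V_p(\xi)|^2,\qquad d=\fint_{3B}|D\psi-\xi| .
\]
By Poincar\'e's inequality and a covering with bounded overlap, it suffices to show that $\fint_BH_{\psi_\e}\le cE/\e^2$. We may assume $d>0$. The function $t\mapsto(w(\xi)+t)^{p-2}t^2$ is comparable to the convex function $\int_0^t(w(\xi)+s)^{p-2}s\,ds$. Hence \eqref{V} and Jensen's inequality give $(w(\xi)+d)^{p-2}d^2\le cE$. Moreover,
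\[
|D\psi_\e-\xi|+\e|D^2\psi_\e|+\e^2|D^3\psi_\e|\le c_1d\qquad\text{on }2B .
\]
If $p\ge2$, or if $2c_1d\le w(\xi)$, then $w_{\psi_\e}^{p-2}\le c(w(\xi)+d)^{p-2}$ on $B$, and the claim follows.

Otherwise $p<2$, $d^p\le cE$, and each $g=D_i\psi_\e$ satisfies $|g|\le cd$ on $2B$. Let $\eta$ be a cut-off function between $B$ and $2B$ with $|D\eta|\le c/\e$. For $\tau>0$,
\begin{align*}
(p-1)\int\eta(\tau^2+g^2)^{\frac{p-2}2}|Dg|^2&\le\int\eta\big\langle D\big[(\tau^2+g^2)^{\frac{p-2}2}g\big],Dg\big\rangle\\
&\le\int|g|^{p-1}|\dv(\eta Dg)|\le c\,\e^{n-2}d^p .
\end{align*}
Let $\tau\downarrow0$ and sum over $i$. The claim follows because $w_{\psi_\e}^{p-2}\le|g|^{p-2}$ where $g\neq0$, and $Dg=0$ a.e.\ where $g=0$.
\end{proof}

\subsection{Rearrangements}

For $g\ge0$ let $g^*(t)=\inf\{\lambda\ge0:|\{g>\lambda\}|\le t\}$. We use the following facts from \cite[Chapter 2]{BS}. One has $t<|\{g>\lambda\}|$ if and only if $\lambda<g^*(t)$. The Hardy--Littlewood inequality states that
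\begin{equation}\label{HL}
\int_Egh\,dx\le\int_0^{|E|}g^*h^*\,dt .
\end{equation}
Hardy's lemma states that, if $\int_0^tg_1^*\le\int_0^tg_2^*$ for all $t$, then $\int g_1^*h^*\le\int g_2^*h^*$ for all $h$.

Let $0\le g,h\in L^1(B_5)$ and $\e<1$, and restrict $g_\e,h_\e$ to $B_4$. By Fubini's theorem, $\int_Eg_\e\le\int_0^{|E|}g^*$ for every $E\subset B_4$, and likewise for $h$. Two applications of Hardy's lemma give
\begin{equation}\label{mol}
\int_0^{|B_4|}(g_\e)^*(h_\e)^*\,dt\le\int_0^{|B_5|}g^*h^*\,dt .
\end{equation}

\subsection{Two properties of the solutions}

Here $u$ solves \eqref{VI}, and only (A1)--(A3) are used. The first lemma is the classical Lewy--Stampacchia inequality, see \cite{LS,F}. We include its short proof.

\begin{lemma}\label{L4}
If $g=-\dv A(x,D\psi)$ is a bounded function in an open set $U\subset\Omega$, then so is $\sigma=-\dv A(x,Du)$, and $0\le\sigma\le g\chi_{\{u=\psi\}}$ in $U$.
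\end{lemma}

\begin{proof}
Let $0\le\varphi\in C_0^\infty(U)$ and $\theta=(1-(u-\psi)/\tau)_+$ with $\tau>0$. Both $u+\varphi$ and, for small $t>0$, $u-t\varphi(1-\theta)$ are admissible in \eqref{VI}. By (A1), $\langle A(x,Du)-A(x,D\psi),D\theta\rangle\le0$. Hence
\[
0\le\int\langle A(x,Du),D\varphi\rangle\le\int\langle A(x,Du),D(\varphi\theta)\rangle
\le\int g\varphi\theta+\int\theta\langle A(x,Du)-A(x,D\psi),D\varphi\rangle .
\]
As $\tau\downarrow0$ we have $\theta\to\chi_{\{u=\psi\}}$, and $Du=D\psi$ a.e.\ on $\{u=\psi\}$.
\end{proof}

The second lemma extends the local boundedness theorem to unbounded obstacles. Note that no term involving $u$ appears on the right-hand side of \eqref{lev}.

\begin{lemma}\label{L5}
Let $B_3\Subset\Omega$ and $M=\mu+(\fint_{B_3}|u|^p)^{1/p}>0$. There is $c_0=c_0(n,p,\nu,\ell)\ge1$ such that $u\ge-2c_0M$ a.e.\ in $B_2$ and
\begin{equation}\label{lev}
\int_{B_2\cap\{u>2k\}}w_u^p\,dx\le c\int_{B_3\cap\{\psi>k\}}|D\psi|^p\,dx\qquad\text{for every }k\ge c_0M .
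\end{equation}
\end{lemma}

\begin{proof}
Put $P=k^{-p}\int_{B_3\cap\{\psi>k\}}|D\psi|^p$. For $l\ge k$, the function $z=(u-l)_+-(\psi-l)_+$ satisfies $0\le z\le\min\{u-\psi,(u-l)_+\}$. So $u-\eta^pz$ is admissible in \eqref{VI} for every cut-off function $\eta\in C_0^\infty(B_3)$. By (A1) and (A3), $\langle A(x,\xi),\xi\rangle\ge c^{-1}w(\xi)^p-c\mu^p$. Since $\{\psi>l\}\subset\{u>l\}$ and $\mu\le k$, Young's inequality yields
\begin{equation}\label{cac}
\int_{\{u>l\}}\eta^pw_u^p\le c\int|D\eta|^p(u-l)_+^p+ck^p\big|\{u>l,\ \eta>0\}\big|+ck^pP .
\end{equation}
Set
\[
r_j=\tfrac52+2^{-j-1},\qquad l_j=k\big(\tfrac32-2^{-j-1}\big),\qquad Y_j=k^{-p}\int_{B_{r_j}}(u-l_j)_+^p .
\]
Then $Y_j$ is non-increasing, $Y_0\le|B_3|c_0^{-p}$, and $|B_{r_j}\cap\{u>l_{j+1}\}|\le c2^{jp}Y_j$. Let $\eta$ be a cut-off function between $B_{r_{j+1}}$ and $B_{r_j}$ with $|D\eta|\le c2^j$. Apply the Sobolev inequality $\int|g|^p\le c|\{g\ne0\}|^{p/n}\int|Dg|^p$ to $g=\eta(u-l_{j+1})_+$. With \eqref{cac} we obtain
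\[
Y_{j+1}\le c\,b^j\,Y_j^{p/n}(Y_j+P),\qquad b=b(n,p)>1 .
\]
If $Y_j>P$ for all $j$, then $Y_{j+1}\le2cb^jY_j^{1+p/n}$, and $Y_j\to0$ provided $c_0$ is large \cite[Lemma 7.1]{Giusti}. Thus $\lim Y_j\le P$ in every case, that is,
\[
\int_{B_{5/2}}\big(u-\tfrac32k\big)_+^p\le k^pP .
\]
In particular $|B_{5/2}\cap\{u>2k\}|\le2^pP$. Now \eqref{lev} follows from \eqref{cac} with $l=2k$ and a cut-off function between $B_2$ and $B_{5/2}$.

Finally, the test function $u+\eta^p(-u-l)_+$ shows that $-u$ satisfies \eqref{cac} with $P=0$. The same iteration, with $k=c_0M$, gives the lower bound.
\end{proof}

\section{Proof of Theorem \ref{T1}}

We first prove \eqref{est} for regular data, and then remove the extra regularity. Replacing $u$, $\psi$, $A$, $\kappa$ by $u(Rx)/R$, $\psi(Rx)/R$, $A(Rx,\xi)$, $R\kappa(Rx)$, we may take $R=1$.

\begin{proof}
\textbf{Step 1: The a priori estimate.} Assume that $\mu>0$, that $\psi$ and $A$ are smooth for $x\in\overline{B_4}$, and that (A1)--(A3) hold. In place of (A4), assume $|D_xA(x,\xi)|\le\kappa(x)w(\xi)^{p-1}$ with $\kappa$ bounded. Let $u\in W^{1,\infty}_{\loc}\cap W^{2,2}_{\loc}(B_4)$ be a solution in $B_4$. In this step rearrangements are taken on $B_4$. Put
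\[
\Phi=M+\psi_+^*,\qquad\Theta=(\kappa^*)^{p+2}\Phi^p,
\]
and fix a cut-off function $\eta\in C_0^\infty(B_2)$ equal to $1$ on $B_1$. We claim that
\begin{equation}\label{apr}
\int\eta^2H_u\,dx\le c\int_{B_4}H_\psi\,dx+c\int_{B_2}w_u^p\,dx+c\int_0^{|B_4|}\Theta\,dt .
\end{equation}

The field $X=A(x,Du)$ belongs to $W^{1,2}_{\loc}$, and
\[
\sum_i\langle D_iX,DD_iu\rangle\ge c^{-1}H_u-c\kappa w_u^{\frac p2}H_u^{\frac12},\qquad
|DX|\le c\,w_u^{\frac{p-2}2}\big(H_u^{\frac12}+\kappa w_u^{\frac p2}\big).
\]
With $\sigma=-\dv X$, we have $\int\langle D_iX,D\varphi\rangle=-\int\sigma D_i\varphi$ for compactly supported $\varphi\in W^{1,2}$. Taking $\varphi=\eta^2D_iu$ and summing over $i$, we find
\[
\int\eta^2\sum_i\langle D_iX,DD_iu\rangle\le c\int\eta|D\eta|\,w_u|DX|+\int\eta^2|\sigma||\Delta u| .
\]
As in \cite{G,GG}, we use that $\sigma$ vanishes outside the contact set $\{u=\psi\}$ (Lemma \ref{L4}). Almost everywhere on that set, $Du=D\psi$ and $D^2u=D^2\psi$. Therefore $|\sigma||\Delta u|\le c(H_u^{1/2}+\kappa w_u^{p/2})H_\psi^{1/2}$, and Young's inequality gives
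\begin{equation}\label{sec}
\int\eta^2H_u\le c\int_{B_2}(H_\psi+w_u^p)+c\int\eta^2\kappa^2w_u^p .
\end{equation}

To estimate the last integral, we write
\begin{equation}\label{cake}
\int\eta^2\kappa^2w_u^p\le\int_{B_2}w_u^p+2\int_1^\infty\lambda\int_{\{\kappa>\lambda\}}\eta^2w_u^p\,dx\,d\lambda .
\end{equation}
By Lemma \ref{L5}, the function $v=u+3c_0M$ satisfies $v\ge M\ge\mu$ on $B_2$. Let $G=\eta^2w_u^{p+2}v^{-2}$ on $B_2$, and $G=0$ elsewhere. Lemma \ref{L1} gives
\begin{equation}\label{G}
\int G\le c\int\eta^2H_u+c\int_{B_2}w_u^p .
\end{equation}
Fix $\lambda\ge1$ such that $t_\lambda=|B_4\cap\{\kappa>\lambda\}|>0$, and choose the level
\[
k=c_0\Phi(t_\lambda).
\]
Then $k\ge c_0M$. Since $k\ge\psi_+^*(t_\lambda)$, we also have $|B_4\cap\{\psi>k\}|\le t_\lambda$.

Where $u\le2k$ we have $v\le5k$, hence $\eta^2w_u^p\le(25k^2G)^{\frac p{p+2}}$. As $\Phi$ is non-increasing, \eqref{HL} gives
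\begin{equation}\label{low}
\int_{\{\kappa>\lambda,\ u\le2k\}}\eta^2w_u^p\le c\int_0^{t_\lambda}(\Phi^2G^*)^{\frac p{p+2}}dt .
\end{equation}
Where $u>2k$ we use, in this order, Lemma \ref{L5}, Lemma \ref{L2} with $g=\psi-k$, and \eqref{HL}:
\begin{equation}\label{high}
\int_{\{u>2k\}}\eta^2w_u^p\le c\int_{B_3\cap\{\psi>k\}}w_\psi^p\le c\int_0^{t_\lambda}\Big[\lambda^p\Phi^p+\Big(\frac{\Phi H_\psi^*}\lambda\Big)^{\frac p{p+1}}\Big]dt .
\end{equation}
Insert \eqref{low} and \eqref{high} in \eqref{cake}, and integrate first in $\lambda$. Since $t<t_\lambda$ means $\lambda<\kappa^*(t)$, we obtain, for every $\tau>0$,
\begin{align*}
\int\eta^2\kappa^2w_u^p&\le\int_{B_2}w_u^p+c\int_0^{|B_4|}\Big[\Theta^{\frac2{p+2}}(G^*)^{\frac p{p+2}}+\Theta+\Theta^{\frac1{p+1}}(H_\psi^*)^{\frac p{p+1}}\Big]dt\\
&\le\int_{B_2}w_u^p+\tau\int G+c\int_{B_4}H_\psi+c_\tau\int_0^{|B_4|}\Theta\,dt .
\end{align*}
Combining this with \eqref{sec} and \eqref{G}, and taking $\tau$ small, we get \eqref{apr}.

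\medskip
\textbf{Step 2: The approximation.} For $0<\delta<\e<\frac13$ and $x\in\overline{B_4}$ set
\[
A_\e(x,\xi)=\iint A(x-\e y,\xi-\delta z)\phi(y)\phi(z)\,dy\,dz,\qquad\mu_\e=\mu+\delta .
\]
By Lemma \ref{L3}, we can fix $\delta=\delta(\e)$ so small that
\begin{equation}\label{psie}
\int_{B_4}(\mu_\e^2+|D\psi_\e|^2)^{\frac{p-2}2}|D^2\psi_\e|^2\le c\int_{B_5}|DV_p(D\psi)|^2+\e .
\end{equation}
By (A1) and (A2), the map $A(x,\cdot)$ is in $W^{1,1}_{\loc}$, with $\langle D_\xi A\,z,z\rangle\ge c^{-1}w^{p-2}|z|^2$ and $|D_\xi A|\le cw^{p-2}$. Also $w^{p-2}*\phi_\delta\simeq(\mu_\e^2+|\xi|^2)^{\frac{p-2}2}$. Hence the smooth field $A_\e$ satisfies (A1)--(A3) with $\mu_\e$ in place of $\mu$, and with constants depending only on $n,p,\nu,L,\ell$. By (A4),
\[
|D_xA_\e(x,\xi)|\le c\,\kappa_\e(x)(\mu_\e^2+|\xi|^2)^{\frac{p-1}2}.
\]

Let $u_\e$ solve the obstacle problem in $B_4$ with field $A_\e$, obstacle $\psi_\e$ and boundary datum $u+\psi_\e-\psi$. This datum lies above $\psi_\e$, so $u_\e$ exists by the theory of monotone operators. By Lemma \ref{L4}, $\dv A_\e(x,Du_\e)$ is bounded. The field $A_\e(x,\xi)-A_\e(x,0)$ is smooth, vanishes at $\xi=0$, satisfies (A1)--(A2), and has $x$-derivatives bounded by $c(\e)(\mu_\e+|\xi|)^{p-2}|\xi|$. For such fields, weak solutions with bounded right-hand side are of class $C^1$ \cite{T}. Since $\mu_\e>0$, the equation is then locally uniformly elliptic, and difference quotients give $u_\e\in W^{2,2}_{\loc}(B_4)$. So Step 1 applies to $u_\e$.

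We show that $u_\e\to u$ in $W^{1,p}(B_4)$. Let $z_\e=u_\e-u-(\psi_\e-\psi)\in W_0^{1,p}(B_4)$. Then $u_\e-z_\e\ge\psi_\e$ and $u+z_\e\ge\psi$. Using these test functions in the two inequalities and adding, we get
\[
\int_{B_4}\langle A_\e(x,Du_\e)-A(x,Du),Dz_\e\rangle\le0 .
\]
By coercivity, $Du_\e$ is bounded in $L^p(B_4)$. The same inequality can be written as
\begin{align*}
\int_{B_4}\langle A_\e(x,Du_\e)-A_\e(x,Du),Du_\e-Du\rangle\le{}&\int_{B_4}\langle A(x,Du)-A_\e(x,Du),Du_\e-Du\rangle\\
&+\int_{B_4}\langle A_\e(x,Du_\e)-A(x,Du),D\psi_\e-D\psi\rangle .
\end{align*}
By (A4) and the continuity of $A(x,\cdot)$, we have $A_\e(x,Du)\to A(x,Du)$ a.e., hence in $L^{\frac p{p-1}}$ by (A3). So the right-hand side tends to $0$. The convergence now follows from (A1), together with H\"older's inequality if $p<2$.

In particular $M_\e=\mu_\e+(\fint_{B_3}|u_\e|^p)^{1/p}\to M$, and $(\mu_\e^2+|Du_\e|^2)^{\frac{p-2}4}Du_\e\to V_p(Du)$ in $L^2(B_4)$. Jensen's inequality and \eqref{mol}, with $g=\kappa^{p+2}$ and $h=(M_\e+\psi_+)^p$, give
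\[
\int_0^{|B_4|}(\kappa_\e^*)^{p+2}\big(M_\e+(\psi_\e)_+^*\big)^pdt\le\int_0^{|B_5|}(\kappa^*)^{p+2}(M_\e+\psi_+^*)^pdt .
\]
We insert this bound and \eqref{psie} in the estimate \eqref{apr} for $u_\e$, and let $\e\to0$. Weak lower semicontinuity gives $V_p(Du)\in W^{1,2}(B_1)$ and \eqref{est}.
\end{proof}

\section{Proofs of Theorems \ref{T2}, \ref{T3} and \ref{T4}}

\subsection{Sufficiency}

In case (i) of Theorem \ref{T2}, condition \eqref{cond} follows from H\"older's inequality.

In case (ii) we use the standard argument of \cite{EP,G}. We may assume $q<\infty$. In Step 1, the H\"older and Sobolev inequalities give
\[
\int\eta^2\kappa^2w_u^p\le\|\kappa\|_{L^q(B_2)}^2\|\eta w_u^{p/2}\|_{L^{2q/(q-2)}}^2\le c(q)\|\kappa\|_{L^q(B_2)}^2\Big(\int\eta^2H_u+\int_{B_2}w_u^p\Big).
\]
After rescaling and mollification, the norm of $\kappa$ is at most $cR^{1-n/q}\|\kappa\|_{L^q(B_{5R})}$, which tends to $0$ with $R$. For small $R$ we can therefore reabsorb in \eqref{sec}, and conclude as in Step 2.

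Now let $n>p+2$ and assume \eqref{ri}. We use the Sobolev embedding in Lorentz spaces \cite{P}: on a ball, $Dv\in L^{s,r}$ with $1<s<n$ and $r\ge1$ implies $v\in L^{\frac{ns}{n-s},r}$. On any ball $B\Subset\Omega$ it gives $V_p(D\psi)\in L^{\frac{2n}{n-2},2}$. Hence $D\psi\in L^{\frac{np}{n-2},p}$, and then $\psi\in L^{\frac{np}{n-p-2},p}$. This means that
\[
\int_0^{|B|}t^{-\frac{p+2}n}|\psi|^*(t)^p\,dt<\infty .
\]
Since $\kappa^*\le(K-Ct^{-1/n})_++Ct^{-1/n}$ and $p+2<n$, condition \eqref{cond} holds on $B$, and Theorem \ref{T1} applies.

\subsection{Coefficients with a prescribed flux}

From now on $\mu=0$. We choose the solution and its flux first, and then the coefficients. This is a classical device, see for instance \cite{S}. On the open set $\mathcal O=\{(\xi,F)\in\R^n\times\R^n:\langle F,\xi\rangle>0\}$ define
\[
\mathbf a(\xi,F)=I-\frac{\xi\otimes\xi}{|\xi|^2}+\langle F,\xi\rangle^{\frac2p-2}F\otimes F .
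\]
This matrix is symmetric, positive definite and smooth on $\mathcal O$. A direct computation gives, for $t>0$,
\begin{equation}\label{aa}
\langle\mathbf a\xi,\xi\rangle^{\frac{p-2}2}\mathbf a\xi=F,\qquad\mathbf a(t\xi,t^{p-1}F)=\mathbf a(\xi,F),\qquad\mathbf a(\xi,|\xi|^{p-2}\xi)=I .
\end{equation}
If $a(x)$ ranges in a compact set of symmetric positive definite matrices, then $A_a$ satisfies (A1)--(A3), and
\begin{equation}\label{lip}
|A_a(x,\xi)-A_a(y,\xi)|\le c_*|a(x)-a(y)||\xi|^{p-1},
\end{equation}
where $c_*$ depends only on $p$ and on that set.

\begin{proposition}\label{P}
Let $u_0$ solve \eqref{VI} for $A(x,\xi)=|\xi|^{p-2}\xi$ and an obstacle $\psi$. Let $U_b$, $b=1,2,\dots$, be disjoint open sets in which $u_0$ is $p$-harmonic, with $\bigcup U_b\Subset\Omega$. Let $K_b>0$ satisfy
\begin{equation}\label{div}
\sum_bK_b^2\int_{U_b}|Du_0|^p\,dx=\infty .
\end{equation}
Then, for every $\delta\in(0,\frac12)$, there is a continuous symmetric $a$ with $|a-I|\le\delta$ and the following properties. The field $A_a$ satisfies (A4) with $\kappa=\sum K_b\chi_{U_b}$, and problem \eqref{VI} for $A_a$ and $\psi$ has a solution $u$ with $V_p(Du)\notin W^{1,2}_{\loc}(\Omega)$.
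\end{proposition}

\begin{proof}
Let $F=|Du_0|^{p-2}Du_0$ and fix $b$. Being $p$-harmonic, $u_0$ is $C^1$ in $U_b$ and smooth in $U'=U_b\cap\{Du_0\ne0\}$. Choose a cut-off function $\zeta\in C_0^\infty(U')$ with $\int\zeta^2|Du_0|^p\ge\frac12\int_{U_b}|Du_0|^p$. For a small $\tau=\tau(n,p)>0$ and a large $N$, put
\[
\varphi_b=\tau K_bN^{-2}\zeta|Du_0|\,(1+\sin Nx_1)\ge0 .
\]
As $N\to\infty$ we have, uniformly in $x$,
\[
D\varphi_b=O(N^{-1}),\qquad D^2\varphi_b=-\tau K_b\zeta|Du_0|\sin(Nx_1)\,e_1\otimes e_1+O(N^{-1}).
\]
Let $a_b=\mathbf a(Du_0+D\varphi_b,F)$ in $U'$, and $a_b=I$ elsewhere. By \eqref{aa}, in $U'$ we have $a_b=\mathbf a(e+D\varphi_b/|Du_0|,e)$ with $e=Du_0/|Du_0|$, and $\mathbf a(e,e)\equiv I$. Therefore $a_b-I\in C_0^\infty(U')$ and
\[
|a_b-I|=O(N^{-1}),\qquad|Da_b|\le c(n,p)\tau K_b+O(N^{-1}).
\]
By the Riemann--Lebesgue lemma,
\[
\liminf_{N\to\infty}\int_{\operatorname{supp}\zeta}H_{u_0+\varphi_b}\ge\frac{\tau^2K_b^2}2\int\zeta^2|Du_0|^p .
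\]
Let $c_*$ be the constant in \eqref{lip} for the set $|a-I|\le\frac12$. Fixing first $\tau$ and then $N=N(b)$, we obtain
\begin{equation}\label{three}
|a_b-I|\le2^{-b}\delta,\quad c_*|Da_b|\le K_b,\quad|D\varphi_b|\le2^{-b},\quad
\int_{\operatorname{supp}\zeta}H_{u_0+\varphi_b}\ge\frac{\tau^2K_b^2}8\int_{U_b}|Du_0|^p .
\end{equation}

Set $a=I+\sum(a_b-I)$ and $u=u_0+\sum\varphi_b$. Then $a$ is continuous and $u\ge u_0\ge\psi$. Only the indices $b$ with $x\in U_b$ or $y\in U_b$ contribute to $a(x)-a(y)$, so (A4) follows from \eqref{lip} and \eqref{three}. By \eqref{aa}, $A_a(x,Du)=F$. Since $\dv F=0$ in each $U_b$, we have $\int\langle F,D(u-u_0)\rangle=0$. Thus, for every admissible $\varphi$,
\[
\int\langle A_a(x,Du),D(\varphi-u)\rangle=\int\langle F,D(\varphi-u_0)\rangle\ge0 .
\]
Finally, \eqref{div} and \eqref{three} show that $V_p(Du)\notin W^{1,2}_{\loc}(\Omega)$.
\end{proof}

\subsection{Necessity in Theorem \ref{T3}}

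Let $n>p+2$ and suppose that \eqref{ri} fails. The obstacle will be a sum of bumps $b$, with radius $r_b$ and height $h_b\ge1$, grouped in finite families $\mathcal B_i$, $i\ge i_0$. The integer $i_0\ge1$ is chosen below, and constants depend only on $n,p$. Put
\[
\gamma=\frac{n-p}{p-1},\qquad\Lambda=4^{1+1/\gamma},\qquad\theta=(2/\Lambda)^\gamma=2^{-\gamma}/4,\qquad E_b=h_b^pr_b^{n-p-2}.
\]

\emph{Choice of the bumps.} Fix $i$, and suppose that the previous families have been chosen. For $j\ge1$ let $\rho_j=2^i/K(2^{-j})$, and let $N_j$ be the integer part of $2^{-j-1}/|B_{\Lambda\rho_j}|$. The set $J=\{j:N_j\ge1\}$ has the form $\{j:K(2^{-j})\ge C_i2^{j/n}\}$. The integral in \eqref{ri} diverges for $C=2C_i$, so by monotonicity
\[
\sum_{j\in J}2^{-j}K(2^{-j})^{p+2}\Psi(2^{-j})^p=\infty,\qquad\text{and hence}\qquad\sum_{j\in J}N_j\Psi(2^{-j})^p\rho_j^{n-p-2}=\infty .
\]
Let $\e_i=2^{-i-n(i+1)}\le4^{-i}$. For each $j\in J$ consider $N_j$ candidate bumps \emph{of index $j$}, with
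\[
r_b=\rho_j,\qquad h_b=\min\big\{\Psi(2^{-j}),\,(\e_i\rho_j^{p+2-n})^{1/p}\big\},\qquad K_b=K(2^{-j})=2^i/r_b .
\]
Then $E_b\le\e_i$. The sum of $E_b$ over all candidates still diverges, because either the minimum equals $\Psi(2^{-j})$ for all large $j\in J$, or infinitely many terms equal $\e_i$. Let $s_b$ be the power of $2$ such that
\begin{equation}\label{side}
2^{i-2-n}E_b<s_b^n\le2^{i-2}E_b .
\end{equation}
Then $s_b\le2^{-i-1}$. Since $\rho_j\to0$ along $J$ and $n>p+2$, all candidates of large index satisfy $h_b\ge1$ and $s_b\ge8\Lambda r_b$. We keep only those, and only indices not used in previous families. Selecting them one at a time, we obtain a finite family $\mathcal B_i$ with
\begin{equation}\label{sum}
4^{-i}\le\sum_{b\in\mathcal B_i}E_b\le2\cdot4^{-i}.
\end{equation}

\emph{The obstacle.} Let $S_i=(2^{-i-1},2^{-i})\times(0,1)^{n-1}$. By \eqref{side} and \eqref{sum}, $\sum_{\mathcal B_i}s_b^n\le|S_i|$. Proceeding in order of decreasing size, we can place in $S_i$ disjoint open dyadic cubes $Q_b$ of side $s_b$, $b\in\mathcal B_i$. Let $x_b$ be their centers. Fix a smooth cut-off function $\zeta$ between $B_1$ and $B_2$ with $V_p(D\zeta)\in W^{1,2}$. For instance, take $\zeta$ radial with $\zeta'=-g^2$, where $0\le g\in C_0^\infty(1,2)$ and $\int g^2=1$. In $\Omega=(-1,2)^n$ define
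\[
\psi=\sum_bh_b\,\zeta\Big(\frac{x-x_b}{r_b}\Big),\qquad U_b=\{2r_b<|x-x_b|<\Lambda r_b\},\qquad\kappa=\sum_bK_b\chi_{U_b}.
\]
By scaling,
\begin{equation}\label{small}
\int_\Omega\big(|DV_p(D\psi)|^2+|D\psi|^p\big)\le c\sum_bE_b\le c\,4^{-i_0}.
\end{equation}
If $p\ge2$, then also $\int|D^2\psi|^{\frac{p+2}2}\le c\sum E_b$, because $h_b\ge1$. The balls $B_{\Lambda r_b}(x_b)$ of index $j$ have total measure at most $2^{-j-1}$, and on them $\kappa\le K(2^{-j})$ and $\psi\le\Psi(2^{-j})$. The sets $\{\kappa>K(t)\}$ and $\{\psi>\Psi(t)\}$ therefore involve only indices with $2^{-j}<t$, and have measure at most $t$. Thus $\kappa^*\le K$ and $\psi^*\le\Psi$.

\emph{The energy near the bumps.} Let $u_0$ minimize $\int_\Omega|Dv|^p$ among $v\in W_0^{1,p}(\Omega)$ with $v\ge\psi$. It is a non-negative supersolution of the $p$-Laplace equation. By Lemma \ref{L4}, it is $p$-harmonic in $Q_b\setminus\overline{B_{2r_b}(x_b)}$. The local maximum estimate, on balls of radius $s_b/8$, gives
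\[
\max_{|x-x_b|=s_b/4}u_0\le c_2\fint_{Q_b}u_0 .
\]
Call $b$ \emph{good} if the right-hand side is at most $\theta$. Integration in the $x_1$ direction gives $\int_{S_i}u_0\le2^{-i-1}\|Du_0\|_{L^1}$, and minimality gives $\|Du_0\|_{L^1}\le c\|D\psi\|_{L^p}$. By \eqref{side},
\[
\sum_{b\in\mathcal B_i\text{ not good}}E_b\le c\,2^{-i}\sum_{b\in\mathcal B_i\text{ not good}}|Q_b|\le c\,2^{-i}\int_{S_i}u_0\le c\,4^{-i}\|D\psi\|_{L^p}.
\]
By \eqref{small}, we can fix $i_0=i_0(n,p)$ so that this is at most $\frac124^{-i}$.

Let $b$ be good. We apply the comparison principle twice. The function
\[
\theta h_b+h_b\min\{1,(2r_b/|x-x_b|)^\gamma\}
\]
is a supersolution in $B_{s_b/4}(x_b)$. It lies above $\psi$ in this ball, and above $u_0$ on its boundary. Hence it lies above $u_0$ in the ball, and $u_0\le2\theta h_b$ for $|x-x_b|=\Lambda r_b$. Next, the $p$-harmonic function
\[
h_b\big((r_b/|x-x_b|)^\gamma-\Lambda^{-\gamma}\big)
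\]
lies below $u_0$ on the boundary of $\{r_b<|x-x_b|<\Lambda r_b\}$, hence inside. So $u_0\ge3\theta h_b$ for $|x-x_b|=2r_b$.

Thus $u_0$ drops by at least $\theta h_b$ along the rays crossing $U_b$, and
\[
\int_{U_b}|Du_0|^p\ge c^{-1}h_b^pr_b^{n-p}=c^{-1}r_b^2E_b .
\]
Since $K_br_b=2^i$, it follows from \eqref{sum} that
\[
\sum_{b\in\mathcal B_i}K_b^2\int_{U_b}|Du_0|^p\ge c^{-1}4^i\sum_{b\in\mathcal B_i\text{ good}}E_b\ge\frac1{2c}\qquad\text{for every }i\ge i_0 .
\]
So \eqref{div} holds, and Proposition \ref{P} completes the proof of Theorem \ref{T3}.\qed

\subsection{Necessity in Theorem \ref{T2}}

Suppose that (i) and (ii) both fail. Then $q<n$ if $n\ge3$, and $q\le2$ if $n=2$.

\emph{The case $n>p+2$.} Choose $q'\in(q,n)$ and $m'>m$ (or $m'=\infty$ if $m=\infty$) with $\frac p{m'}+\frac{p+2}{q'}>1$. Then \eqref{ri} fails for $K=\max\{1,t^{-1/q'}\}$ and $\Psi=\max\{1,t^{-1/m'}\}$. The counterexample of Theorem \ref{T3} has $\kappa\in L^q$ and $\psi\in L^m$.

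\emph{The case $3\le n\le p+2$.} Choose $\lambda\in(1,n/q)$ and $\beta>0$ with $n-2\lambda<\beta p<n-2$. Then $\beta<1$. Let $\Sigma$ be a smooth, positive, non-decreasing function on $(0,\infty)$, constant on $[1,\frac32]$, such that $\Sigma(2\rho)=2^{n-1-\beta(p-1)}\Sigma(\rho)$. In $B_2$ set
\[
\psi(x)=u_0(x)=-\int_0^{|x|}\big(\rho^{1-n}\Sigma(\rho)\big)^{\frac1{p-1}}d\rho .
\]
Then $|D\psi|\simeq|x|^{-\beta}$ and $|D^2\psi|\le c|x|^{-\beta-1}$. Hence $\psi$ is bounded and $V_p(D\psi)\in W^{1,2}$. Since $\Sigma(0+)=0$, we have $-\Delta_pu_0=|x|^{1-n}\Sigma'(|x|)\ge0$ in the sense of distributions. So $u_0$ solves the obstacle problem, and it is $p$-harmonic in $U_b=\{1<2^b|x|<\frac32\}$. Take $K_b=2^{b\lambda}$. Then $\sum K_b\chi_{U_b}\in L^q$, and \eqref{div} holds because $2\lambda+\beta p>n$. Proposition \ref{P} applies.

\emph{The case $n=2$.} For $p=2$, examples of this kind are known, see \cite{CMR}. In a small disc centered at $0$, put
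\[
g=\log\frac1{|x|},\qquad u=x_1g,\qquad F=(D_2,-D_1)(x_2g^{p-1}),\qquad\psi\equiv-1 .
\]
Then $\dv F=0$. Both $Du/g$ and $F/g^{p-1}$ have the form $e_1+h/g$, with $h$ homogeneous of degree $0$ and smooth outside the origin. By \eqref{aa}, the matrix $a=\mathbf a(Du,F)$ satisfies $A_a(x,Du)=F$, $|a-I|\le c/g$ and $|Da|\le c/(|x|g)$. So $a$ is continuous, close to $I$ and in $W^{1,2}$, and (A4) holds with some $\kappa\in L^2$ by \cite{H}. The function $u>\psi$ solves \eqref{VI}. Since $D^2u$ is non-zero and homogeneous of degree $-1$,
\[
\int H_u\,dx\simeq\int_0\Big(\log\frac1\rho\Big)^{p-2}\frac{d\rho}\rho=\infty .
\]
This completes the proof of Theorem \ref{T2}.\qed

\subsection{Proof of Theorem \ref{T4}}

We adapt Meyers' solution $x_1|x|^{-\beta}$ \cite{M}, replacing the origin by a Cantor set. Choose $k$ and $\beta$ with
\[
q<k<\min\{n,p+2\},\qquad0<\beta<1,\qquad k-2<\beta p<k-1 .
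\]
Write $x=(x_1,x')$, and let $Z\subset B_{1/4}\cap\{x_1=0\}$ be a self-similar Cantor set of dimension $n-k\in(0,n-1)$. For $j\ge0$ let $Z_j$ be a maximal $2^{-j}$-separated subset of $Z$. Then
\begin{equation}\label{count}
\#Z_j\simeq2^{j(n-k)},\qquad\#(Z_j\cap B_\rho(x))\le c(2^j\rho)^{n-k}\quad\text{for }\rho\ge2^{-j}.
\end{equation}
We work in $\Omega=B_{1/2}$, with $d=\dist(\cdot,Z)$. We have $|x_1|\le d<1$. By \eqref{count}, $|\{d<\rho\}|\le c\rho^k$, so $d^{-s}$ is integrable for $s<k$.

\emph{The solution.} Fix $\e>0$ with $\beta(1+\e)<1-\e$. Mollifying $d$ on Whitney cubes, at a small multiple of their size, and gluing with a partition of unity, we get $\varrho\in C^\infty(\R^n\setminus Z)$ with
\[
|\varrho-d|\le\e d,\qquad|D\varrho|\le1+\e,\qquad|D^2\varrho|\le c/d.
\]
Let $u=x_1\varrho^{-\beta}$, with $u=0$ on $Z$. Since $D_1u=\varrho^{-\beta}(1-\beta x_1D_1\varrho/\varrho)$, we have
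\begin{equation}\label{du}
D_1u\simeq|Du|\simeq d^{-\beta},\qquad|D^2u|\le c\,d^{-\beta-1}.
\end{equation}
The function $u$ is continuous and bounded. It belongs to $W^{1,p}(\Omega)$, because $\beta p<k$ and $\mathcal H^{n-1}(Z)=0$.

Let $y\in Z_j$ and $r=2^{-j-1}$. By \eqref{du}, $|V_p(Du)|\le cr^{-\beta p/2}$ on $B_r(y)\cap\{|x_1|>r/2\}$. For a fixed small $\tau$, $|V_p(Du)|$ exceeds twice this bound on $B_{\tau r}(y)$. If $V_p(Du)$ were in $W^{1,2}(B_{3/8})$, Poincar\'e's inequality on the disjoint balls $B_r(y)$ would give, for all large $j$,
\[
\int_{B_{3/8}}|DV_p(Du)|^2\ge c^{-1}\#Z_j\;r^{n-2-\beta p}\simeq r^{k-2-\beta p}.
\]
The right-hand side tends to infinity with $j$. Hence $V_p(Du)\notin W^{1,2}_{\loc}(\Omega)$.

\emph{The flux.} By \eqref{du}, we can fix $\delta\in(0,1)$ with $6\delta|Du|\le D_1u$. Let $\zeta$ be a smooth cut-off function on $\R^{n-1}$, equal to $1$ for $|z|\le2$ and supported in $|z|<3$. For $y\in Z_j$ set
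\[
\omega_j(x_1)=(4^{-j}+\delta^2x_1^2)^{\frac12},\qquad z=\frac{x'-y'}{\omega_j},\qquad
X_{j,y}(x)=\omega_j^{1-n}\zeta(z)\,(1,\omega_j'z).
\]
These smooth fields are divergence free, since
\[
D_1\big[\omega_j^{1-n}\zeta(z)\big]=-\omega_j^{-n}\omega_j'\big[(n-1)\zeta+\langle z,D\zeta\rangle\big]=-\dv_{x'}\big[\omega_j^{1-n}\omega_j'\zeta(z)z\big].
\]
As $|\omega_j'|\le\delta$ and $|\omega_j''|\le1/\omega_j$, they satisfy $|D^iX_{j,y}|\le c\,\omega_j^{1-n-i}$ for $i=0,1$. Put $\alpha=\beta(p-1)\in(0,k-1)$ and
\[
F=(F_1,F')=\sum_{j\ge0}2^{-j(n-1-\alpha)}\sum_{y\in Z_j}X_{j,y}.
\]
If $x$ lies in the support of $X_{j,y}$, then $d(x)\le|x_1|+3\omega_j\le c\,\omega_j$, so $\omega_j\ge c^{-1}\max\{2^{-j},d\}$. By \eqref{count}, for given $x$ and $j$ this happens for at most $c(2^j\omega_j)^{n-k}$ points $y$. Hence
\begin{equation}\label{dF}
|D^iF|\le c\sum_{j\ge0}2^{-j(k-1-\alpha)}\max\{2^{-j},d\}^{1-k-i}\le c\,d^{-\alpha-i},\qquad i=0,1 .
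\end{equation}
The series converges in $C^1_{\loc}(\Omega\setminus Z)$ and in $L^1(\Omega)$, so $\dv F=0$ in $\Omega$.

Given $x\in\Omega\setminus Z$, take $j$ with $2^{-j-1}<d(x)\le2^{-j}$ and $y\in Z_j$ with $|x-y|\le2^{1-j}$. Then $\zeta(z)=1$ and $\omega_j\simeq2^{-j}$, so this term alone gives $F_1(x)\ge c^{-1}d^{-\alpha}$. Moreover $|F'|\le3\delta F_1$. Therefore
\begin{equation}\label{ang}
\langle F,Du\rangle\ge\tfrac12F_1D_1u\ge c^{-1}d^{-\beta p}.
\end{equation}

\emph{The coefficients.} Let $a=\mathbf a(Du,F)=\mathbf a(\varrho^\beta Du,\varrho^\alpha F)$. By \eqref{du}, \eqref{dF} and \eqref{ang}, the last pair ranges in a compact subset of $\mathcal O$, and its gradient is bounded by $c/d$. So $a$ is bounded and uniformly positive definite, and $|Da|\le c/d$. Using the gradient bound if $|x-y|\le d(x)/2$, and the boundedness of $a$ otherwise, we get $|a(x)-a(y)|\le c|x-y|/d(x)$. By \eqref{lip}, (A4) holds with $\kappa=c/d\in L^q(\Omega)$. Finally, $\dv A_a(x,Du)=\dv F=0$ by \eqref{aa}.\qed

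\end{document}
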